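\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\br}{\operatorname{br}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sg}[1]{\texttt{[#1]}}

\begin{document}
\title{Bruhat preclosure and the highest root of $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bruhat preclosure of a set of reflections in a Coxeter group consists of the reflections that can be reached from the identity by a Bruhat path with labels in that set. Dermenjian proved that this operation is idempotent in type $A$, and conjectured the same in types $D$ and $E$. Lim proposed a stronger conjecture, which identifies it with the $2$-closure. We prove both conjectures in types $D_n$, $E_6$ and $E_7$, and disprove both in type $E_8$, where the only obstruction is the highest root. More generally, we determine all Coxeter groups of finite rank for which Bruhat preclosure is a closure operator. They are the products of groups of types $A_n$, $B_n$, $D_n$, $E_6$, $E_7$, $I_2(5)$ and $I_2(6)$.
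\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bruhat preclosure}

Dyer \cite{DyWeak} conjectured that joins in the weak order of a Coxeter group can be read off from paths in the Bruhat graph. His conjecture has been taken up in \cite{BP,Der,Lim,GPX}. It led Dermenjian \cite{Der} to study the underlying operation on arbitrary sets of reflections, which we now describe.

Let $(W,S)$ be a Coxeter system of finite rank, with length function $l$ and set of reflections $T$. For $A\subseteq T$, an \emph{$A$-path} is a sequence
\begin{equation}\label{path}
1=x_0\to x_1\to\cdots\to x_k,\qquad x_i=t_ix_{i-1},\quad t_i\in A,\quad l(x_i)>l(x_{i-1}).
\end{equation}
The reflections $t_i$ are its \emph{labels}. The \emph{Bruhat preclosure} of $A$ is
\[
\br(A):=\{t\in T \mid \text{some $A$-path ends at $t$}\}.
\]
Multiplying on the right in \eqref{path} would give the same set, as one sees by inverting. Evidently $A\subseteq\br(A)$, and $\br$ preserves inclusions. So $\br$ is a closure operator exactly when $\br(\br(A))=\br(A)$ for all $A$.

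A second operation on $T$ comes from identifying reflections with positive roots. A set of positive roots is \emph{$2$-closed} if, together with any two roots, it contains every root in the cone they span. The \emph{$2$-closure} $\overline A$ is the smallest $2$-closed set containing $A$.

We collect the known results that bear on this paper. Here $N(w):=\{t\in T\mid l(tw)<l(w)\}$.

\begin{thm}\label{known}
\begin{enumerate}
\item[(i)] \cite{Der} If $u,w\in W$ have a join in the weak order, then iterating $\br$ on $N(u)\cup N(w)$ produces $N(u\vee w)$.
\item[(ii)] \cite{Der} The operation $\br$ is a closure operator in type $A$, but not for every Coxeter group.
\item[(iii)] \cite[Theorem 1.5]{Lim} If $W$ is finite and simply laced, then $\overline A\subseteq\br(A)$ for all $A\subseteq T$.
\end{enumerate}
\end{thm}

For finite $W$, Dyer's conjecture says that a single application of $\br$ suffices in (i). Its proof was completed in \cite{Lim}; see \cite{GPX} for further work. Our subject is the same question for arbitrary sets $A$.

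\subsection{Motivation and results}

Dermenjian conjectured that $\br$ is a closure operator in types $A$, $D$ and $E$ (\cite[Conjecture 3.4]{Der}, restated as \cite[Conjecture 4.2]{Lim}). Lim conjectured that $\br(A)\subseteq\overline A$ \cite[Conjecture 4.1]{Lim}, and pointed out that Dermenjian's conjecture would follow, by Theorem \ref{known}(iii). We settle both questions. The answer is positive with one exception.

\begin{thm}\label{adethm}
\begin{enumerate}
\item[(i)] In types $A_n$, $D_n$, $E_6$ and $E_7$, we have $\br(A)=\overline A$ for all $A$.
\item[(ii)] In type $E_8$, with highest root $\theta$, we have $\overline A\subseteq\br(A)\subseteq\overline A\cup\{\theta\}$ for all $A$.
\item[(iii)] In type $E_8$, there is a set $A$ of ten positive roots such that
\[
\theta\notin\br(A)=\overline A,\qquad \br(\br(A))=\overline A\cup\{\theta\}.
\]
\end{enumerate}
\end{thm}

In (iii), the set $A$ contradicts Dermenjian's conjecture and the set $\overline A$ contradicts Lim's. The argument for (i) also applies in type $B_n$, and leads to a full classification.

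\begin{thm}\label{classthm}
Bruhat preclosure is a closure operator for $W$ if and only if every irreducible component of $W$ has one of the types
\[
A_n,\quad B_n,\quad D_n,\quad E_6,\quad E_7,\quad I_2(5),\quad I_2(6).
\]
\end{thm}

In \S\ref{prelimsec} we rephrase $A$-paths as plays of a game in which a vector is reflected in roots from $A$. In \S\ref{sumsec} we compare $\br(A)$ with the set of roots that are sums of elements of $A$. The two can differ at a short root only when the root system has no minuscule weight. In \S\ref{e8sec} we show that they do differ in type $E_8$, by exhibiting a path with seventeen steps.

The remaining groups are treated in \S\ref{restsec}. Examples of non-idempotence outside the simply-laced types already appear in \cite{Der}. We give examples of our own in order to keep the classification self-contained.

\section{Preliminaries on Bruhat paths}\label{prelimsec}

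We refer to \cite{BB} for the basic theory of Coxeter groups. The following reductions will be needed for the classification.

\begin{lemma}\label{redlem}
\begin{enumerate}
\item[(i)] If $\br$ is a closure operator for $W$, then it is one for every reflection subgroup of $W$.
\item[(ii)] If $\br$ is a closure operator for $W_1$ and $W_2$, then it is one for $W_1\times W_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{DyGraph}, a reflection subgroup $W'$ is canonically a Coxeter group with reflections $T\cap W'$, and its Bruhat graph is the directed subgraph induced on $W'$ by that of $W$. For $A\subseteq T\cap W'$, the $A$-paths in $W$ and in $W'$ are therefore the same. This gives (i).

For (ii), the length of each of the two components is nondecreasing along a path. So a path that ends in one factor has all its labels in that factor.
\end{proof}

For the rest of this section, let $W$ be finite, with root system $\Phi$ in a Euclidean space $V$. We write $\Phi_+$ for the positive roots, $\alpha_j$ for the simple roots, $\omega_j$ for the fundamental weights, and $\beta^\vee=2\beta/(\beta,\beta)$. We identify $\beta\in\Phi_+$ with the reflection $s_\beta\in T$.

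Given $v\in V$ and $\beta\in\Phi_+$ with $(v,\beta)>0$, to \emph{fire} $\beta$ is to replace $v$ by $s_\beta v$. (If only simple roots are used, this is Mozes's numbers game, up to sign; see \cite[\S4.3]{BB}.) Suppose that $v$ is strictly dominant. Then $v$ has trivial stabilizer, and
\[
l(s_\beta x)>l(x)\iff x^{-1}\beta\in\Phi_+\iff (xv,\beta)>0.
\]
Hence \emph{$\alpha\in\br(A)$ if and only if $s_\alpha v$ can be obtained from $v$ by firing roots in $A$}.

For example, let $\beta,\gamma$ be positive roots of equal length, at an angle of $2\pi/3$. One can fire $\beta,\gamma,\beta$ in turn, the three inner products being $(v,\beta)$, $(v,\beta+\gamma)$ and $(v,\gamma)$. Thus
\begin{equation}\label{a2}
\beta+\gamma\in\br(\{\beta,\gamma\}).
\end{equation}

To show that a root is \emph{not} in $\br(A)$, we follow a dominant weight $\lambda$ along the path. If the $i$-th step of \eqref{path} has label $\beta_i$, define its \emph{$\lambda$-cost} to be
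\begin{equation}\label{cost}
c_i:=(x_{i-1}\lambda,\beta_i^\vee)=-(x_i\lambda,\beta_i^\vee).
\end{equation}

\begin{lemma}\label{costlem}
Let $\lambda=\omega_j$, and consider a path ending at $s_\alpha$. Then
\[
\sum_i c_i\beta_i=(\lambda,\alpha^\vee)\,\alpha.
\]
Each $c_i$ is the coefficient of $\alpha_j^\vee$ in some positive coroot. In particular $c_i\ge0$, and $c_i\in\Z$ if $\Phi$ is crystallographic.
\end{lemma}

\begin{proof}
We have $x_{i-1}\lambda-x_i\lambda=c_i\beta_i$, and these differences add up to $\lambda-s_\alpha\lambda$. Moreover $c_i=(\omega_j,(x_{i-1}^{-1}\beta_i)^\vee)$, where $x_{i-1}^{-1}\beta_i\in\Phi_+$.
\end{proof}

\section{Bruhat paths and sums of roots}\label{sumsec}

Throughout this section $\Phi$ is finite, irreducible and crystallographic. If it is simply laced, all roots count as short. For $A\subseteq\Phi_+$, let $\langle A\rangle$ be the set of positive roots that are sums of elements of $A$, with repetitions allowed. Clearly $A\mapsto\langle A\rangle$ is a closure operator. Our aim is the following comparison.

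\begin{thm}\label{sumthm}
Let $A\subseteq\Phi_+$ and $\alpha\in\Phi_+$.
\begin{enumerate}
\item[(i)] If $\alpha$ is short and $\alpha\in\langle A\rangle$, then $\alpha\in\br(A)$.
\item[(ii)] If $\alpha\in\br(A)$, then $\alpha\in\langle A\rangle$, except possibly when $\Phi$ has type $E_8$, $F_4$ or $G_2$ and $\alpha$ is the highest short root.
\end{enumerate}
\end{thm}

For simply-laced $\Phi$, part (i) is Lim's result, Theorem \ref{known}(iii). As in \cite{Lim}, the paths that we construct have palindromic label sequences.

Each part rests on one lemma. For the first, we allow starting vectors that are not dominant, which makes an induction possible.

\begin{lemma}\label{firelem}
Let $\alpha=\beta_1+\cdots+\beta_k$ be a short root, where the $\beta_i$ are positive roots. Let $v=p+r\alpha$, where $r>0$ and $(p,\beta_i)\ge0$ for all $i$. Then $s_\alpha v$ can be obtained from $v$ by firing roots among the $\beta_i$.
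\end{lemma}

\begin{proof}
We use induction on $k$. If $k=1$, then $(v,\alpha)>0$ and we fire $\alpha$.

Let $k>1$. Since $(\alpha,\alpha)>0$, some $i$ satisfies $(\alpha,\beta_i)>0$. Let $r_0\geq 0$ be the minimum of $(p,\beta_i)/(\alpha,\beta_i)$ over all such $i$, and renumber so that it is attained at $\beta:=\beta_k$. Replacing $p$ by $p-r_0\alpha$ and $r$ by $r+r_0$ preserves $v$ and the hypotheses. So we may assume that
\[
(p,\beta)=0,\qquad(\alpha,\beta)>0.
\]
The root $\beta$ has smaller height than $\alpha$, so the two are not proportional. As $\alpha$ is short, it follows that $(\alpha,\beta^\vee)=1$. Hence
\[
\alpha':=s_\beta\alpha=\beta_1+\cdots+\beta_{k-1}
\]
is again a short root.

We have $(v,\beta)=r(\alpha,\beta)>0$, so we can fire $\beta$, obtaining $s_\beta v=p+r\alpha'$. By induction, we can continue to $s_{\alpha'}s_\beta v=s_\beta s_\alpha v$. Finally,
\[
(s_\beta s_\alpha v,\beta)=(v,\alpha^\vee)(\alpha,\beta)-(v,\beta)=\bigl((p,\alpha^\vee)+r\bigr)(\alpha,\beta)>0,
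\]
because $(p,\alpha)=\sum_i(p,\beta_i)\ge0$. Firing $\beta$ once more gives $s_\alpha v$.
\end{proof}

The second lemma is a standard fact about root systems.

\begin{lemma}\label{onelem}
Every positive root has some simple root occurring in it with coefficient exactly $1$, except for the highest roots of $E_8$, $F_4$ and $G_2$.
\end{lemma}

\begin{proof}
Let $\alpha\in\Phi_+$. The simple roots occurring in $\alpha$ generate an irreducible subsystem $\Phi'$; let $\theta$ be its highest root. Each of these simple roots has a coefficient in $\alpha$ between $1$ and its coefficient in $\theta$. So we are done if $\theta$ has a coefficient $1$.

Otherwise, by the tables in \cite{Bou}, $\Phi'$ has type $E_8$, $F_4$ or $G_2$. Then $\Phi'=\Phi$, and $\theta^\vee$ is a fundamental coweight. The corresponding coefficient of $\alpha$ is the positive integer $(\alpha,\theta^\vee)$. Since $\theta$ is long, this equals $1$ unless $\alpha=\theta$.
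\end{proof}

\begin{proof}[Proof of Theorem \ref{sumthm}]
For (i), take a strictly dominant $v$. For small $r>0$ the vector $p=v-r\alpha$ is dominant, and Lemma \ref{firelem} applies.

For (ii), note that $\alpha$ is the highest short root of $\Phi$ exactly when $\alpha^\vee$ is the highest root of $\Phi^\vee$. Outside the excluded cases, Lemma \ref{onelem} for $\Phi^\vee$ provides $j$ with $(\omega_j,\alpha^\vee)=1$. Lemma \ref{costlem} then writes $\alpha$ as a nonnegative integral combination of elements of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adethm}(i) and (ii)]
By Theorem \ref{sumthm}, it suffices to check the familiar equality $\overline A=\langle A\rangle$ for simply-laced $\Phi$. The cone spanned by two positive roots contains no further root except possibly their sum. So $\langle A\rangle$ is $2$-closed, and $\overline A\subseteq\langle A\rangle$.

Conversely, let $\alpha=\beta_1+\cdots+\beta_k$ be a root, with $\beta_i\in A$ and $k>1$. As in Lemma \ref{firelem}, some $\alpha-\beta_i$ is a root. It lies in $\overline A$ by induction on $k$, and hence so does $\alpha$.
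\end{proof}

\begin{cor}\label{bcor}
Bruhat preclosure is a closure operator in type $B_n$.
\end{cor}

\begin{proof}
The root systems $B_n$ and $C_n$ have the same Weyl group. They give two closure operators $\langle\,\cdot\,\rangle_B$ and $\langle\,\cdot\,\rangle_C$ on $T$. We claim that
\[
\br(A)=\langle A\rangle_B\cap\langle A\rangle_C .
\]
The inclusion $\subseteq$ is Theorem \ref{sumthm}(ii), applied to both systems. The inclusion $\supseteq$ is Theorem \ref{sumthm}(i), since every reflection has a short root in one of the two. A pointwise intersection of closure operators is a closure operator.
\end{proof}

\section{The counterexample in type $E_8$}\label{e8sec}

In this section we prove Theorem \ref{adethm}(iii). We first define the set $A$. We then reach $s_\theta$ with labels in $\br(A)$, and finally show that labels in $A$ do not suffice.

\subsection{The ten roots}

Realize $E_8$ in $\R^8$, with roots $\pm e_i\pm e_j$ for $i\neq j$, together with the vectors $\frac12(\pm1,\dots,\pm1)$ having an even number of minus signs. We abbreviate the latter by their signs, so that
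\[
\sg{+-+-|-++-}=\tfrac12(1,-1,1,-1,-1,1,1,-1).
\]
It is convenient to use the following simple system, numbered as in \cite{Bou}:
\begin{gather*}
\alpha_1=\sg{-+++|+-{}-{}-},\quad \alpha_2=e_6-e_7,\quad \alpha_3=e_8-e_4,\quad \alpha_4=e_7-e_8,\\
\alpha_5=e_4+e_8,\quad \alpha_6=\sg{+-{}-{}-|+-{}-{}-},\quad \alpha_7=e_3-e_5,\quad \alpha_8=e_2-e_3.
\end{gather*}
Let $\rho$ be the sum of the fundamental weights. Taking inner products with the simple roots confirms that
\[
\rho=(19,10,9,0,8,3,2,1),\qquad \omega_2=(2,1,1,0,1,1,0,0),\qquad \theta=e_1+e_2.
\]
Let $A$ consist of the roots
\begin{gather*}
\delta_1=e_5-e_6,\qquad\delta_2=e_6-e_7,\qquad\delta_3=e_7-e_8,\qquad\delta_4=e_7+e_8,\\
\mu_1=e_3-e_5,\qquad \mu_2=\sg{+-+-|-{}-{}-{}-},\qquad \mu_3=\sg{+-++|-{}-{}-+},\\
\nu_1=e_1-e_3,\qquad \nu_2=e_2+e_4,\qquad \nu_3=e_2-e_4.
\end{gather*}
They all pair positively with $\rho$, so they are positive. The $\delta_j$ form a simple system of type $D_4$ in the last four coordinates. The $\nu_i$ are orthogonal to each other and to the $\delta_j$. Furthermore,
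\begin{equation}\label{gram}
(\mu_i,\nu_i)=-1,\qquad (\mu_i,\nu_j)=0\ \ (i\ne j),\qquad (\theta,\mu_i)=(\theta,\delta_j)=0.
\end{equation}

\subsection{A path to the highest root}

\begin{prop}\label{yesprop}
We have $\theta\in\br(\br(A))$.
\end{prop}

\begin{proof}
Starting from $2\rho$, fire the following seventeen roots. The third column is the inner product of the root with the vector in the preceding row.
\[
\begin{array}{r|c|r|rrrrrrrr}
\text{step}&\text{root}&\text{product}&\multicolumn{8}{c}{\text{resulting vector}}\\ \hline
0 & & & 38&20&18&0&16&6&4&2\\
1 & e_3-e_5 & 2 & 38&20&16&0&18&6&4&2\\
2 & \sg{+-+-|-{}-{}-{}-} & 2 & 37&21&15&1&19&7&5&3\\
3 & \sg{+-++|-{}-{}-+} & 2 & 36&22&14&0&20&8&6&2\\
4 & \sg{+-++|-{}-+-} & 2 & 35&23&13&-1&21&9&5&3\\
5 & e_3-e_7 & 8 & 35&23&5&-1&21&9&13&3\\
6 & \sg{+-+-|-++-} & 8 & 31&27&1&3&25&5&9&7\\
7 & \sg{+-++|-+++} & 2 & 30&28&0&2&26&4&8&6\\
8 & \sg{+-++|+-{}-{}-} & 6 & 27&31&-3&-1&23&7&11&9\\
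9 & \sg{+-+-|+-{}-+} & 4 & 25&33&-5&1&21&9&13&7\\
10 & e_3+e_7 & 8 & 25&33&-13&1&21&9&5&7\\
11 & \sg{+-++|+-++} & 2 & 24&34&-14&0&20&10&4&6\\
12 & \sg{+-++|++-+} & 4 & 22&36&-16&-2&18&8&6&4\\
13 & \sg{+-+-|++++} & 4 & 20&38&-18&0&16&6&4&2\\
14 & e_1-e_3 & 38 & -18&38&20&0&16&6&4&2\\
15 & e_1+e_3 & 2 & -20&38&18&0&16&6&4&2\\
16 & e_2-e_4 & 38 & -20&0&18&38&16&6&4&2\\
17 & e_2+e_4 & 38 & -20&-38&18&0&16&6&4&2
\end{array}
\]
All the products are positive, and the last row is $s_\theta(2\rho)$. By Theorem \ref{sumthm}(i), it remains to check that the roots fired lie in $\langle A\rangle$.

The last four coordinates of each $\mu_i$ form an antidominant weight of $D_4$. Each root in steps $1$--$13$ is the image of some $\mu_i$ under the Weyl group of this $D_4$. It is therefore $\mu_i$ plus a nonnegative integral combination of the $\delta_j$. Steps $14$, $16$ and $17$ use the $\nu_i$. For step $15$, we have
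\[
e_1+e_3=\nu_1+2\mu_1+2\delta_1+2\delta_2+\delta_3+\delta_4.\qedhere
\]
\end{proof}

\begin{rem}
The first thirteen steps multiply to the product of the reflections in $e_1-e_2$, $e_3-e_4$ and $e_3+e_4$, without using any of these three roots. The last four steps multiply to $-1$ on the span of $e_1,\dots,e_4$. This is why the path ends at the reflection in the fourth orthogonal root, $\theta$.
\end{rem}

\subsection{A parity obstruction}

\begin{prop}\label{noprop}
We have $\theta\notin\br(A)$.
\end{prop}

\begin{proof}
Suppose that some $A$-path ends at $s_\theta$. Let $m_i$ and $n_i$ be the total $\omega_2$-costs of the steps labeled $\mu_i$ and $\nu_i$, respectively. They are nonnegative integers. We have $(\omega_2,\theta)=3$, so the first four coordinates of the identity in Lemma \ref{costlem} read
\begin{align*}
n_1+\tfrac12(m_2+m_3)&=3, & n_2+n_3-\tfrac12(m_2+m_3)&=3,\\
m_1-n_1+\tfrac12(m_2+m_3)&=0, & n_2-n_3+\tfrac12(m_3-m_2)&=0.
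\end{align*}
Adding and subtracting within each column gives
\[
m_1+m_2+m_3=3,\qquad m_i=2n_i-3\quad(i=1,2,3).
\]
Thus every $m_i$ is odd, and so
\begin{equation}\label{ones}
m_1=m_2=m_3=1.
\end{equation}

Consider the last step whose label is among $\mu_1,\mu_2,\mu_3$. Say that it has label $\mu_i$ and arrives at $x\in W$. We will show that its $\omega_2$-cost is $2$, contradicting \eqref{ones}.

First, no later step is labeled by a $\delta_j$. Indeed, after the last such step, the image of $\rho$ would pair negatively with that $\delta_j$. The remaining steps use only the roots $\nu_1,\nu_2,\nu_3$, so they would not change this pairing. But $(s_\theta\rho,\delta_j)=(\rho,\delta_j)>0$.

Consequently $x=\bigl(\prod_{j\in J}s_{\nu_j}\bigr)s_\theta$ for some $J\subseteq\{1,2,3\}$. We have $(x\rho,\mu_i)<0$, since $\mu_i$ has just been fired. If $i\notin J$, then \eqref{gram} would give $(x\rho,\mu_i)=(\rho,\mu_i)>0$. Hence $i\in J$. By \eqref{cost} and \eqref{gram}, the cost of the step is
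\[
-(x\omega_2,\mu_i)=-(s_\theta\omega_2,\mu_i+\nu_i).
\]
Now $s_\theta\omega_2=(-1,-2,1,0,1,1,0,0)$, and the three roots $\mu_i+\nu_i$ are
\[
e_1-e_5,\qquad \sg{++++|-{}-{}-{}-},\qquad \sg{+++-|-{}-{}-+}.
\]
In each case the cost equals $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adethm}(iii)]
Proposition \ref{noprop} and Theorem \ref{adethm}(ii) give $\theta\notin\br(A)=\overline A$. Proposition \ref{yesprop} and Theorem \ref{adethm}(ii), now applied to $\overline A$, give $\br(\overline A)=\overline A\cup\{\theta\}$.
\end{proof}

\section{The classification}\label{restsec}

To prove Theorem \ref{classthm}, we still have to examine the dihedral groups, $H_3$ and $F_4$.

\subsection{Dihedral groups}

\begin{prop}\label{dihprop}
Bruhat preclosure is a closure operator for $I_2(5)$ and $I_2(6)$. It is not one for $I_2(m)$ with $7\le m\le\infty$.
\end{prop}

\begin{proof}
Number the chambers consecutively by $\Z/2m$, or by $\Z$ if $m=\infty$, and label group elements by their chambers, with the identity at $0$. The length of an element is its distance from $0$. The reflections are the odd classes, and left multiplication by the reflection $a$ is the map $p\mapsto a-p$.

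Let $m\ge7$ and $A=\{1,3,9\}$. The path $0\to1\to2\to7$ has labels $1,3,9$, and the path $0\to1\to2\to5$ has labels $1,3,7$. So $5\in\br(\br(A))$. On the other hand, the only steps with labels in $A$ leaving $0,1,2,3$ are
\[
0\to1,3,9;\qquad 1\to2,8;\qquad 2\to7;\qquad 3\to6.
\]
The elements $6,7,8,9$ have length at least $5$ and differ from the element $5$. Hence $5\notin\br(A)$.

Now let $m\in\{5,6\}$. If $A$ contains both $1$ and $-1$, then $\br(A)=T$. By symmetry, we may assume that $-1\notin A$. A simple reflection lies in $\br(A)$ only if it lies in $A$. The paths to $3$ with more than one step have label sequences
\[
(1,3,5),\qquad(1,-1,1),\qquad(-1,1,5),\qquad(-1,-3,1).
\]
Each uses either the label $3$ or both simple reflections, and the analogous statement holds for $-3$. Applying these observations to $A$ and then to $\br(A)$, we find
\[
\br(\br(A))\subseteq A\cup\{5,-5\}.
\]
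For $m=5$ we are done, since $5=-5$.

For $m=6$, idempotence can fail only if $A\subseteq\{1,3,-3\}$, with exactly one of $\pm5$ in $\br(A)$ and both in $\br(\br(A))$. We rule this out as follows.
\begin{itemize}
\item If $A=\{1,3,-3\}$, the paths $0\to1\to-4\to5$ and $0\to1\to2\to-5$ put both in $\br(A)$.
\item If $A\subseteq\{1,-3\}$ or $A\subseteq\{3,-3\}$, then $-5$ is not in the subgroup generated by $A$.
\item If $A=\{1,3\}$, the maximal $A$-paths are $0\to1\to2$ and $0\to3$, so $\br(A)=A$.\qedhere
\end{itemize}
\end{proof}

\subsection{Types $H_3$ and $F_4$}

\begin{prop}\label{hfprop}
Bruhat preclosure is not a closure operator in type $H_3$ or $F_4$.
\end{prop}

\begin{proof}[Proof for $H_3$]
Let $\phi=(1+\sqrt5)/2$. Take roots of squared length $2$, with $(\alpha_1,\alpha_2)=-\phi$, $(\alpha_2,\alpha_3)=-1$ and $(\alpha_1,\alpha_3)=0$. Set
\[
\beta=\phi\alpha_1+\alpha_2,\qquad \gamma=\alpha_2+\alpha_3,\qquad A=\{\alpha_2,\beta,\gamma\}.
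\]
Since $s_\beta=s_1s_2s_1$, we have the $A$-path $1\to s_2\to s_1s_2s_1s_2\to s_2s_1s_2s_1s_2$. It ends at the reflection in $\eta:=\beta+(\phi-1)\alpha_2$. As $(\eta,\gamma)=-1$, it follows from \eqref{a2} that
\[
\eta+\gamma=(\phi-1)\alpha_2+\beta+\gamma\in\br(\br(A)).
\]

Suppose that an $A$-path reaches this reflection. The set $A$ is linearly independent and $(\omega_3,\eta+\gamma)=1$. By Lemma \ref{costlem}, the steps labeled $\alpha_2$ have total $\omega_3$-cost $\phi-1$, which is strictly between $0$ and $1$. This is impossible, because the only nonzero coefficients of positive roots of $H_3$ are $1$, $\phi$, $\phi^2$ and $2\phi$.
\end{proof}

\begin{proof}[Proof for $F_4$]
Use the simple roots $e_2-e_3$, $e_3-e_4$, $e_4$ and $a:=\frac12(1,-1,-1,-1)$ in $\R^4$. Then $\omega_1=(1,1,0,0)$ and $\omega_3=\frac12(3,1,1,1)$, and the vector $(11,5,3,1)$ is strictly dominant. Put $b:=\frac12(1,1,-1,-1)$ and
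\[
A=\{a,\ b,\ e_1-e_2,\ e_1-e_3,\ e_1+e_4,\ e_2+e_3\}.
\]
By \eqref{a2}, $\br(A)$ contains $e_1+e_3$. By Theorem \ref{sumthm}(i), it contains the short root $a+e_2+e_3$. Firing
\[
a,\quad e_1-e_2,\quad e_1-e_3,\quad b,\quad e_1+e_4,\quad e_1+e_3,\quad a+e_2+e_3
\]
in this order gives
\begin{multline*}
(11,5,3,1)\to(10,6,4,2)\to(6,10,4,2)\to(4,10,6,2)\to(1,7,9,5)\\
\to(-5,7,9,-1)\to(-9,7,5,-1)\to(-11,5,3,1).
\end{multline*}
Thus $e_1\in\br(\br(A))$.

Suppose that an $A$-path ends at $s_{e_1}$. For a fundamental weight $\lambda$, let $n_1,\dots,n_6$ be the total $\lambda$-costs of the six labels, in the order in which $A$ is listed. Comparing coordinates in Lemma \ref{costlem} yields
\[
n_1+n_2=2n_5,\qquad n_3=n_2+n_4,\qquad n_2+2n_4+2n_5=(\lambda,2e_1).
\]
For $\lambda=\omega_3$ the last right-hand side is $3$, which forces $(n_1,\dots,n_5)=(1,1,1,0,1)$. For $\lambda=\omega_1$ it is $2$, so $n_3$ and $n_5$ cannot both be positive.

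By \eqref{cost}, the six possible labels of the last step would have $\omega_3$-costs $3,2,2,2,1,-1$. So that label is $e_1+e_4$, and the step has $\omega_1$-cost $1$. It starts from an element $x\neq1$ with
\[
x\omega_3=\tfrac12(-1,1,1,3),\qquad x\omega_1=(0,1,0,1).
\]
The six possible labels of the step into $x$ would have $\omega_3$-costs $3,2,1,1,-1,-1$. So that label is $e_1-e_2$, and this step also has $\omega_1$-cost $1$. Then $n_3$ and $n_5$ are both positive for $\lambda=\omega_1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{classthm}}

For the irreducible groups in the list, $\br$ is a closure operator by Theorem \ref{adethm}(i), Corollary \ref{bcor} and Proposition \ref{dihprop}. Lemma \ref{redlem}(ii) extends this to their products.

Conversely, suppose that $\br$ is a closure operator for $W$. By Lemma \ref{redlem}(i), Theorem \ref{adethm}(iii), and Propositions \ref{dihprop} and \ref{hfprop}, the group $W$ has no reflection subgroup of type $E_8$, $F_4$, $H_3$ or $I_2(m)$ with $7\le m\le\infty$.

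This forces $W$ to be finite. To see why, work in the standard geometric representation, with roots of norm $1$. By Brink and Howlett \cite{BH}, all but finitely many positive roots $\alpha$ dominate some other positive root $\beta$, and for such a pair $(\alpha,\beta)\ge1$. An infinite Coxeter group has infinitely many positive roots, so it has such a pair. The reflections $s_\alpha,s_\beta$ then generate an infinite dihedral group.

Finally, $H_4$ contains $H_3$. The classification of finite Coxeter groups now leaves only the components listed in the theorem. \qed

\end{document}
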